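\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cP}{\mathcal P}
\newcommand{\Mat}{\mathrm{Mat}}
\DeclareMathOperator{\td}{trdeg}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Algebraic relations among solutions of the generalized $q$-Painlev\'e VI systems of type $(A_{2n+1}+A_1+A_1)^{(1)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the algebraic relations among all solutions of the generalized $q$-Painlev\'e VI systems of type $(A_{2n+1}+A_1+A_1)^{(1)}$ with generic parameters, in every order and every direction of time evolution. The $q$-Garnier system belongs to this family. Each solution of a system of order $2n$ has transcendence degree $2n$ over $\mathbb C(t)$, and $0$ or $2n$ over any difference field. Distinct solutions of one system are algebraically independent. Solutions of different systems of order at least four are algebraically independent unless two of them are related by the extended affine Weyl group. It follows that these systems are classified by their root data.
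\end{abstract}

\section{Introduction}

Painlev\'e looked for differential equations that define new functions. A list of equations answers only half of his question. One must also show that their solutions cannot be built from simpler functions or from each other. For the differential Painlev\'e equations this was done much later. Irreducibility goes back to K.~Nishioka and Umemura \cite{KN1,U}, and algebraic independence to K.~Nishioka, Nagloo and Pillay \cite{KN2,NP,Nag}.

The discrete Painlev\'e equations of second order were classified by Sakai \cite{Sak1}. S.~Nishioka proved irreducibility for several of them by direct computation \cite{SN1,SN2}. Casale and Davy used continuous limits to compute their Galois groupoids for very general parameters \cite{CD}.

In higher order, the $q$-Painlev\'e VI equation of Jimbo and Sakai \cite{JS} has several generalizations, among them the $q$-Garnier system \cite{Sak2} and the systems of Suzuki \cite{Suz1} and Tsuda \cite{T}. Okubo and Suzuki \cite{OS} obtained these three from a single extended affine Weyl group of type $(A_{2n+1}+A_1+A_1)^{(1)}$. They proposed to classify higher order $q$-Painlev\'e systems by affine root systems. For such a classification one needs to know that the root data are invariants of the equations. A system of order $2n$ might have solutions of lower order, or it might split into smaller systems. Two different translations might also give the same equation in different coordinates, as happens for $n=1$.

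In this article we settle these questions for generic parameters (Theorem \ref{Thm:Main}). No solution is of lower order, and no solution can be reached by solving linear equations and equations of lower order. For $n\ge2$, the only algebraic relations among solutions are those given by the Weyl group and by scalings. The theorem applies to every solution, not only to the general one. To our knowledge, no published result of this kind covers a discrete Painlev\'e system of order greater than two.

The proof specializes $q$ to a root of unity of large prime order $N$. The $N$-th iterate of the system then becomes a translation on the Jacobian of a hyperelliptic spectral curve. An algebraic relation has a degree that does not depend on $N$. On the other hand, we show that an $l$-dimensional family of Lax matrices with a fixed spectral curve has degree at least a constant times $N^l$. Comparing the two degrees turns the problem into one about hyperelliptic curves.

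\begin{rem}
Curvatures at roots of unity were used for linear $q$-difference equations by Di Vizio \cite{DV}. Joshi and Roffelsen obtained integrals of non-autonomous Painlev\'e equations over finite fields \cite{JR1,JR2}. The comparison of a fixed degree with a growing prime is in the spirit of \cite{BK}. The description of Lax matrices by line bundles follows \cite{BNR}; see \cite{R} for difference equations. The last part of Section \ref{Sec:One} is a form of Manin's kernel argument \cite{M}. The passage from independence to irreducibility is a standard idea from model theory; see \cite{FJM}.
\end{rem}

\begin{rem}
Some condition on the parameters is necessary, because special values admit hypergeometric solutions; see for example \cite{MST}. We assume algebraic independence, as in \cite{NP}, and we do not determine the exceptional values. We treat Lax matrices of rank two only.
\end{rem}

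Section \ref{Sec:Weyl} recalls the Weyl group, and Section \ref{Sec:Main} states the results. Sections \ref{Sec:Spec} and \ref{Sec:Red} describe the systems at roots of unity. Section \ref{Sec:One} treats a single solution, Section \ref{Sec:Two} treats relations between solutions, and Section \ref{Sec:End} completes the proofs. Three longer arguments are given in the appendices.

\section{Lax matrices and extended affine Weyl group}\label{Sec:Weyl}

All fields contain $\Qb$. The locus of a point over a field is the smallest variety over that field which contains the point. The point is \emph{generic} if its locus is the whole ambient variety. When no field is named, these words and $\td$ refer to $\Qb$.

Fix $n\ge1$ and put $m=n+1$. The parameters range over the torus
\[
	\cP=\{a=(a_1,\ldots,a_{2m};\theta_1,\theta_2;\kappa_1,\kappa_2)\mid\theta_1\theta_2=\kappa_1\kappa_2\,a_1\cdots a_{2m}\},\qquad\dim\cP=2m+3.
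\]
Let $\Mat$ be the affine space of $2\times2$ matrices $A(x)=A_0+A_1x+\cdots+A_mx^m$. We call $A$ a \emph{Lax matrix} with parameter $a$ if
\[
	\det A(x)=\kappa_1\kappa_2\prod_{i=1}^{2m}(x-a_i),\qquad\tr A_0=\theta_1+\theta_2,\qquad\tr A_m=\kappa_1+\kappa_2.
\]
Let $a$ be generic. Then $A$ cannot be triangularized by a constant matrix, since this would give a relation $\theta_j=\pm\kappa_l\prod_{i\in I}a_i$. Hence $PGL_2$ acts freely by conjugation. Each conjugacy class contains exactly one \emph{normalized} matrix, that is, one with $A_m=\diag(\kappa_1,\kappa_2)$ and monic $(1,2)$-entry. The classes form a variety of dimension $(4m+4)-(2m+3)-3=2n$. We write $F(A)$ for the field generated over $F$ by the coefficients of $A$.

Two matrices $A,A'$ are \emph{gauge equivalent} if
\begin{equation}\label{Eq:Gauge}
	A'(x)\,B(x)=B(qx)\,A(x)
\end{equation}
for an invertible matrix $B$ which is rational in $x$.

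\begin{lem}\label{Lem:Unique}
Let $(q,a)$ be generic. Gauge equivalent Lax matrices with the same parameter $a$ are conjugate.
\end{lem}

\begin{proof}
Suppose that $B$ has a pole $x_0\ne0$. Let $q^ix_0$ and $q^jx_0$ be poles with $i$ minimal and $j$ maximal. By \eqref{Eq:Gauge}, both $q^{i-1}x_0$ and $q^jx_0$ are zeros of $\det A$, which is impossible. So $B$ is a Laurent polynomial. If its lowest term has degree $l$, then $q^l$ is a ratio $\theta_i/\theta_j$, and thus $l=0$. The highest term is treated in the same way.
\end{proof}

Let $\Lambda$ be the cocharacter lattice of $\cP$. For $\gamma\in\Lambda$ we write $t^\gamma\in\cP$ for its value at $t$, and $\gamma(a_i),\gamma(\theta_j),\gamma(\kappa_j)$ for the exponents. There are three kinds of transformations, each followed by normalization.
\begin{itemize}
\item The \emph{scalings} $A(x)\mapsto uA(vx)$ multiply $a$ by the elements of a two-dimensional subtorus $\cP_0$. Its cocharacter lattice $\Lambda_0$ consists of those $\gamma$ for which the $\gamma(a_i)$ are all equal, $\gamma(\theta_1)=\gamma(\theta_2)$ and $\gamma(\kappa_1)=\gamma(\kappa_2)$.
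\item The group $W_0=(\mathfrak S_{2m}\times\mathfrak S_2\times\mathfrak S_2)\rtimes\langle\rho\rangle$ is generated by the relabelings of the $a_i$, $\theta_j$, $\kappa_j$ and by $\rho:A(x)\mapsto x^m\,{}^tA(1/x)$. The last map inverts the $a_i$ and exchanges $\theta_j$ with $\kappa_j$. The group $W_0$ preserves gauge equivalence and acts faithfully on $\cP/\cP_0$.
\item The birational map $T_\gamma$ $(\gamma\in\Lambda)$ sends $A$ to the gauge equivalent Lax matrix with parameter $q^\gamma a$; see \cite{JS,Sak2,OR}. For example, take a basis with $A(a_i)e_1=0$ and $A_me_2=\kappa_2e_2$. Then $B=\diag(x-a_i,1)$ replaces $(a_i,\kappa_1)$ by $(a_i/q,q\kappa_1)$. These steps and their conjugates under $W_0$ generate $\Lambda$.
\end{itemize}
Taking $B=x$ and $B=A$, we see that $T_\gamma$ is a scaling for $\gamma\in\Lambda_0$. Modulo scalings we obtain an action of
\[
	\widetilde W=(\Lambda/\Lambda_0)\rtimes W_0.
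\]
This is an extended affine Weyl group of type $(A_{2n+1}+A_1+A_1)^{(1)}$. Its multiplicative real roots are $q^la_i/a_j$, $q^l(\theta_1/\theta_2)^{\pm1}$ and $q^l(\kappa_1/\kappa_2)^{\pm1}$.

\section{Generalized $q$-Painlev\'e VI systems and main theorem}\label{Sec:Main}

A difference field is a field with an automorphism $\sigma$. We equip $\mathbb C(t)$ with $\sigma(t)=qt$. Let $c\in\cP(\mathbb C)$ and $\beta\in\Lambda\setminus\Lambda_0$. The \emph{system} $(n,c,\beta)$ is the equation $\sigma(A)=T_\beta(A)$ of order $2n$, with parameter $a=c\,t^\beta$. More precisely, a \emph{solution} in a difference field extension of $\mathbb C(t)$ is a normalized Lax matrix $A$ with parameter $c\,t^\beta$ such that $\sigma(A)$ is gauge equivalent to $A$. For instance, its coefficients may be meromorphic functions on $\mathbb C^*$. We call the system \emph{generic} if $(q,c)$ is generic.

The three systems of \cite{OS} correspond to the following directions.
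\[\renewcommand{\arraystretch}{1.2}\begin{array}{|l|l|}\hline
	\text{System}&\text{Parameters shifted, modulo scalings}\\\hline
	\text{Suzuki's system }(\tau_1)&\text{one }\theta_j\text{ and one }\kappa_j\\
	q\text{-Garnier system }(\tau_2)&\text{two of the }a_i\\
	\text{Tsuda's system (a power of }\tau_3)&m\text{ of the }a_i\\\hline
\end{array}\]
For the Lax forms behind this table see \cite{OS,NY,Suz2}. We take the Lax form as the definition, so our proofs do not depend on these identifications.

\begin{thm}\label{Thm:Main}
Consider solutions, in one difference field $\mathcal K$, of generic systems with the same $q$.
\begin{enumerate}
\item Every solution $A$ of a system of order $2n$ has transcendence degree $2n$ over $\mathbb C(t)$. Over any difference field $L$ with $\mathbb C(t)\subset L\subset\mathcal K$, its transcendence degree is $0$ or $2n$.
\item Any $r$ distinct solutions of one system of order $2n$ have total transcendence degree $2nr$ over $\mathbb C(t)$.
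\item Let $A^{(j)}$ solve a system $(n_j,c^{(j)},\beta^{(j)})$ with $n_j\ge2$, for $j=1,\ldots,r$. Then the total transcendence degree over $\mathbb C(t)$ is $2(n_1+\cdots+n_r)$, unless one of the $A^{(j)}$ is obtained from another by an element of $\widetilde W$ and a scaling.
\end{enumerate}
\end{thm}

In (3), each $(q,c^{(j)})$ is generic, but there may be arbitrary relations between different $c^{(j)}$.

\begin{cor}\label{Cor:Irr}
Let $\mathbb C(t)=L_0\subset\cdots\subset L_l\subset\mathcal K$ be difference fields. Suppose that each $L_j/L_{j-1}$ has transcendence degree less than $2n$, or is generated by a solution of an invertible linear difference system over $L_{j-1}$. Then every solution of a generic system of order $2n$ has transcendence degree $2n$ over $L_l$.
\end{cor}

We call two systems \emph{equivalent} if they have solutions whose total transcendence degree is smaller than the sum of the two orders. Systems related by a birational or algebraic change of the dependent variables are equivalent in this sense.

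\begin{cor}\label{Cor:Class}
Generic systems $(n,c,\beta)$ and $(n',c',\beta')$ with $n,n'\ge2$ are equivalent if and only if $n=n'$ and there is $w\in W_0$ such that
\[
	\beta'\in w(\beta)+\Lambda_0,\qquad c'\in\cP_0\,q^{\Lambda}\,w(c).
\]
Every algebraic B\"acklund transformation between them is given by $\widetilde W$ and a scaling.
\end{cor}

In particular, the three directions in the table are pairwise inequivalent for $n\ge2$.

\begin{rem}
The restriction $n_j\ge2$ in (3) is needed, because for $n=1$ the symmetry is of the larger type $D_5^{(1)}$. Statements (1) and (2) include the case $n=1$.
\end{rem}

\section{Spectral curves at roots of unity}\label{Sec:Spec}

In this section $q=\zeta$ is a root of unity of odd prime order $N$, and we work over a large algebraically closed field $\Omega$. Put $X=x^N$, $b=a^N$ and $b_i=a_i^N$. We assume that $a$ is \emph{nonresonant}: the $b_i$ are distinct, $\theta_1^N\ne\theta_2^N$ and $\kappa_1^N\ne\kappa_2^N$. The curvature
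\begin{equation}\label{Eq:Curv}
	\mathcal A(x)=A(q^{N-1}x)\cdots A(qx)\,A(x)
\end{equation}
satisfies $\mathcal A(\zeta x)A(x)=A(x)\mathcal A(x)$. Hence its trace and determinant are polynomials in $X$:
\[
	P(X)=(\kappa_1^N+\kappa_2^N)X^m+\cdots+(\theta_1^N+\theta_2^N),\qquad Q(X)=(\kappa_1\kappa_2)^N\prod_{i=1}^{2m}(X-b_i).
\]
Let $\mathcal B\cong\mathbb A^n$ be the space of polynomials $P$ with these two extreme coefficients. The \emph{spectral curve} is
\[
	C:\ Y^2-P(X)\,Y+Q(X)=0,
\]
taken in the total space of $\mathcal O_{\mathbb P^1}(m)$. We write $\iota$ for its involution and $\Delta=P^2-4Q$.

The \emph{marked points} are $p_i=(b_i,0)$, $o_j=(0,\theta_j^N)$, and the points $\infty_j$ at which $Y\sim\kappa_j^NX^m$. They are distinct smooth points, and
\[
	\dv X=o_1+o_2-\infty_1-\infty_2,\qquad\dv Y=\sum_ip_i-m(\infty_1+\infty_2).
\]
The divisors of degree zero supported on the marked points are exactly
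\[
	D_\gamma=\sum_j\gamma(\theta_j)\,o_j-\sum_j\gamma(\kappa_j)\,\infty_j-\sum_i\gamma(a_i)\,p_i\qquad(\gamma\in\Lambda).
\]

Let $R_A$ be the monic greatest common divisor of the entries of $2\mathcal A-P$. Its square divides $\Delta$, which is nonzero at $0$ and has at most a simple zero at each $b_i$. So $A(x)$ is invertible at the roots of $R_A$, and conjugation by $A(x)$ shows that $R_A$ is a polynomial in $X$. The curve
\[
	C_A:\ y^2=\Delta/R_A^2
\]
is a partial normalization of $C$, of arithmetic genus $g_A=n-\deg_XR_A$. The \emph{isospectral class} $\mathcal I(A)$ is the set of Lax matrices with the same $a$, $P$ and $R_A$ as $A$.

\begin{lem}\label{Lem:Abel}
There is a morphism $\mathcal I(A)\to\Pic(C_A)$, $A'\mapsto[A'-A]$, whose nonempty fibers are the conjugacy classes. It satisfies $[A''-A]=[A''-A']+[A'-A]$. If $C$ is integral, it identifies $\mathcal I(A)/PGL_2$ with an open subset of the generalized Jacobian $J(C_A)$.
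\end{lem}

\begin{proof}
Let $\pi:\hat C\to C_A$ be the covering obtained by adjoining $x$, and let $s$ be its automorphism $x\mapsto\zeta x$. The traceless matrix $(2\mathcal A-P)/R_A$ vanishes nowhere, so it has a cyclic vector at every point. Letting $y$ act by this matrix, we regard $\mathcal O_{\mathbb P^1}^2$ as the direct image of a line bundle $\mathcal L_A$ on $\hat C$.

The matrix $A$ is a rational map $\mathcal L_A\to s^*\mathcal L_A$ whose $N$-fold composite is $Y$. Write $[\zeta^la_i]$ for the point above $p_i$ at which $x=\zeta^la_i$. The map has simple zeros at the points $[a_i]$, poles of order $m$ above $\infty_1,\infty_2$, and is invertible elsewhere. At the four fixed points of $s$ it acts by $\theta_j$ and $\kappa_jx^m$. Hence $A'\otimes A^{-1}$ defines an action of $\langle s\rangle$ on $\mathcal L_{A'}\otimes\mathcal L_A^{-1}$, which is trivial on the fibers at the fixed points. This bundle therefore descends to a line bundle $[A'-A]$ on $C_A$. The construction is additive and works in families. A trivialization of $[A'-A]$ is the same as a constant matrix conjugating $A$ to $A'$.

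Let $C$ be integral. Then $[A'-A]$ has degree zero, since $\chi(\mathcal L_{A'})=\chi(\mathcal L_A)$. Conversely, let $\mathcal N$ be a torsion-free sheaf of rank one and degree zero on $C_A$. The direct image $\mathcal E(\mathcal N)$ of $\mathcal L_A\otimes\pi^*\mathcal N$ on $\mathbb P^1$ is a vector bundle of rank two and degree zero, and $A$ induces a map $\mathcal E(\mathcal N)\to s^*\mathcal E(\mathcal N)(m)$. Triviality of $\mathcal E(\mathcal N)$ is an open condition. If it holds and $\mathcal N$ is invertible, the induced map is a matrix $A'\in\mathcal I(A)$ with $[A'-A]=\mathcal N$.
\end{proof}

Now let $a$ be generic. Then $C$ is integral, since a polynomial root $Y(X)$ would divide $Q$ and give a multiplicative relation among the parameters. Write $\Delta=R^2S$ with $R$ monic and $S$ squarefree. The normalization $\tilde C:y^2=S$ has genus $g=n-\deg R$, and $g\le g_A$. Put
\[
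	\varepsilon=\td\Qb(b,P)/\Qb(b).
\]
We say that a point \emph{generates} an algebraic group if its multiples are Zariski dense. We call $C$ \emph{exceptional} for $\beta$ if $\beta(\theta_1)=\beta(\theta_2)$, $\beta(\kappa_1)=\beta(\kappa_2)$, and $\beta(a_i)$ takes the same value for all $i$ with $P(b_i)\ne0$.

\begin{prop}\label{Prop:Curve}
Let $a$ be generic and $\beta\notin\Lambda_0$.
\begin{enumerate}
\item We have $\varepsilon\le g$. If $\varepsilon=g$, then $D_\beta$ generates $J(C')$ for every partial normalization $C'$ of $C$.
\item If $D_\beta$ does not generate $J(\tilde C)$, then $\varepsilon=0$ or $C$ is exceptional.
\item If $\varepsilon=n$, then $C$ is smooth and $J(C)$ has endomorphism ring $\mathbb Z$. Moreover $P$ is algebraic over the field generated by $b$ and the moduli of $C$.
\end{enumerate}
\end{prop}

The proof is in Appendix \ref{App:Curve}.

\section{Reductions of solutions}\label{Sec:Red}

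Let $K$ be finitely generated over $\Qb$, and let $q\in K$ be transcendental. Choose a variety with function field $K$ on which $q$ is a smooth morphism to $\mathbb A^1$. Let $\zeta$ be a root of unity of prime order $N$. Each component of the fiber $q=\zeta$ defines a discrete valuation of $K$ with uniformizer $q-\zeta$. We call its residue field $\bar K$ a \emph{reduction of order $N$}, and we denote residues by bars.

A constructible property of the generic fiber of $q$ holds for all but finitely many fibers \cite[\S9]{EGA}. So, given finitely many data over $K$, the following hold for large $N$.
\begin{itemize}
\item Reductions exist, and given nonzero elements have nonzero residues.
\item A given automorphism fixing $q$ permutes the valuations above $q=\zeta$.
\item For a given subfield containing $q$, the transcendence degree drops by one, and each of its reductions extends to $K$.
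\item Dimensions, degrees, normality, geometric irreducibility and branch loci of given varieties and finite morphisms are preserved.
\end{itemize}

Let $F\ni q$ be finitely generated over $\Qb$. Let $K=F(A^{(1)},\ldots,A^{(r)})$, where the $A^{(j)}$ are normalized Lax matrices with parameters $a^{(j)}$ in $F$, and each $(q,a^{(j)})$ is generic. For a reduction, let $P^{(j)}$ be the trace of the curvature of $\bar A^{(j)}$. We put
\[
	d=\td K/F=\td\bar K/\bar F,\qquad e=\td\bar F(P^{(1)},\ldots,P^{(r)})/\bar F.
\]
For $r=1$ we have $e\le\varepsilon$. The next two propositions do not require the matrices to be solutions.

\begin{prop}\label{Prop:Half}
For large $N$, every reduction satisfies $d\le2e$.
\end{prop}

\begin{prop}\label{Prop:Full}
For large $N$ the following hold.
\begin{enumerate}
\item For every generic parameter there is a Lax matrix $A^*$ at $q=\zeta$ with $g_{A^*}=0$.
\item Let $r=1$. If a reduction satisfies $d-e\ge g_{\bar A}$, then $d=2n$.
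\end{enumerate}
\end{prop}

They are proved in Appendices \ref{App:Half} and \ref{App:Full}.

From now on the $A^{(j)}$ are solutions of generic systems. We take $F=k(t)$, where $k\subset\mathbb C$ is finitely generated over $\Qb$ and contains $q$ and the $c^{(j)}$. We choose $k$ so large that the transcendence degrees of all subsets of our solutions are the same over $F$ and over $\mathbb C(t)$. By Lemma \ref{Lem:Unique}, the matrices $\sigma^{\pm1}(A)$ are fixed by every automorphism of $\Omega$ over $F(A)$. So $\sigma$ restricts to an automorphism of $F(A)$. The matrix $B$ in
\[
	\sigma(A)(x)\,B(x)=B(qx)\,A(x)
\]
solves linear equations, so it can be chosen over $F(A)$.

Given a reduction, choose a positive multiple $M$ of $N$ such that $\sigma^M$ preserves its valuation. Then $\sigma^M$ induces an automorphism $\bar\sigma$ of $\bar K$ which is the identity on $\bar F=\bar k(t)$.

\begin{lem}\label{Lem:Trans}
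For large $N$ and all such $M$, each solution $A$ satisfies $\bar\sigma(\bar A)\in\mathcal I(\bar A)$ and
\[
	[\bar\sigma(\bar A)-\bar A]=(M/N)\,D_\beta.
\]
\end{lem}

\begin{proof}
In this proof, $A_l$ and $B_l$ denote the residues of $\sigma^l(A)$ and $\sigma^l(B)$. They are defined because $\sigma$ permutes the valuations. The degrees of $B_l^{\pm1}$ in $x$ are bounded independently of $N$ and $l$.

The matrix $B_l$ conjugates the curvature of $A_l$ to that of $A_{l+1}$. For large $N$, each $s$-orbit in $\mathbb G_m$ contains a point at which $B_l$ is regular and invertible. Hence $P$ and $R_{A_l}$ do not depend on $l$.

Regard $B_l$ as a rational section of $\mathcal L_{A_{l+1}}\otimes\mathcal L_{A_l}^{-1}$, with Cartier divisor $\mathcal D_l$. Put $\beta_i=\beta(a_i)$. Equation \eqref{Eq:Gauge} gives
\[
	s^*\mathcal D_l-\mathcal D_l=\sum_i\bigl([\zeta^{(l+1)\beta_i}a_i]-[\zeta^{l\beta_i}a_i]\bigr).
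\]
One solution of this equation is
\[
	-\sum_i\ \sum_{\nu=l\beta_i+1}^{(l+1)\beta_i}[\zeta^\nu a_i],
\]
with the usual convention for reversed sums. Its difference from $\mathcal D_l$ is $s$-invariant and lies above a bounded number of values of $x$. For large $N$ it is therefore supported at the fixed points of $s$.

Above $o_j$ and $\infty_j$, equation \eqref{Eq:Gauge} shows that the order of $B_l$ is congruent modulo $N$ to $\beta(\theta_j)$ and $-\beta(\kappa_j)$. The orders are bounded, so these congruences are equalities. Summing over $l$, we see that the invariant section $B_{M-1}\cdots B_0$ has divisor $(M/N)\,\pi^*D_\beta$.
\end{proof}

Let $G\subset\prod_jJ(C_{\bar A^{(j)}})$ be the Zariski closure of the group generated by $(D_{\beta^{(j)}})_j$. All $\bar\sigma$-translates of $(\bar A^{(j)})_j$ lie in its locus over $\bar F(P^{(1)},\ldots,P^{(r)})$, which has dimension $d-e$. Lemma \ref{Lem:Trans} therefore gives
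\begin{equation}\label{Eq:G}
	\dim G\le d-e.
\end{equation}

\section{Transcendence degree of one solution}\label{Sec:One}

We extend derivations of $\bar K$ to the function field of $\tilde C$ by letting them annihilate $X$. Suppose that $\partial\log a=\gamma\in\Lambda$. Then
\begin{equation}\label{Eq:Res}
	\partial\log Y\,\frac{dX}{X}\quad\text{has only simple poles, with residue divisor }ND_\gamma.
\end{equation}
Indeed, let $\partial'$ be the extension of $\partial$ that annihilates a local coordinate. The form equals $\partial'\log Y\,d\log X-\partial'\log X\,d\log Y$, and the claim can be read off from this expression.

The next lemma is the Whitham equation in our setting.

\begin{lem}\label{Lem:Whitham}
Let $r=1$, and suppose that $\bar\sigma$ is the identity. Then there are a derivation $\xi$ of $\bar K/\bar k$ with $\xi t=t$, a rational function $f$ on $\tilde C$ and $\lambda\in\mathbb Q^*$ such that
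\begin{equation}\label{Eq:Whitham}
	\xi\log Y=\lambda\,X\partial_X\log f.
\end{equation}
\end{lem}

\begin{proof}
The element $\epsilon=q^M-1$ is a uniformizer fixed by $\sigma$. Hence $(\sigma^M-1)/\epsilon$ induces a derivation $\xi$ of $\bar K/\bar k$, and $\xi t=t$. Define $\mathcal A$ over $K$ by \eqref{Eq:Curv}, and put $\mathbb B=\sigma^{M-1}(B)\cdots B$. Then
\[
	\sigma^M(\mathcal A)(x)\,\mathbb B(x)=\mathbb B(q^Nx)\,\mathcal A(x).
\]
Expanding in $\epsilon$, we get
\[
	[\mathcal A,\mathbb B]+\epsilon\Bigl(\xi(\bar{\mathcal A})\,\bar{\mathbb B}-\frac NM\,x\partial_x(\bar{\mathbb B})\,\bar{\mathcal A}\Bigr)\equiv0\pmod{\epsilon^2}.
\]
The matrix $\bar{\mathcal A}$ has distinct eigenvalues. So $\mathcal A$ is diagonalizable over an unramified extension of the completion of $K(x)$. In such a basis $\bar{\mathbb B}$ is diagonal, and the commutator has zero diagonal. Let $\hat f$ be the eigenvalue of $\bar{\mathbb B}$ that belongs to the eigenvalue $Y$. The corresponding diagonal entry gives $\xi\log Y=(N/M)\,x\partial_x\log\hat f$. Averaging over $\langle s\rangle$ gives \eqref{Eq:Whitham}, where $f$ is the norm of $\hat f$.
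\end{proof}

\begin{thm}\label{Thm:One}
Every solution of a generic system has transcendence degree $2n$ over $\mathbb C(t)$.
\end{thm}

\begin{proof}
Take a reduction of large order. Suppose first that $D_\beta$ generates $J(\tilde C)$; this includes the case $g=0$. Then
\[
	g\le\dim G\le d-e\le e\le\varepsilon\le g
\]
by \eqref{Eq:G} and Propositions \ref{Prop:Half} and \ref{Prop:Curve}. Thus $\varepsilon=g$, and $G=J(C_{\bar A})$ by Proposition \ref{Prop:Curve}(1). Hence $d-e\ge g_{\bar A}$, and Proposition \ref{Prop:Full} gives $d=2n$.

Otherwise $g\ge1$, and either $C$ is exceptional or $\varepsilon=0$. We show that both cases are impossible.

\emph{The exceptional case.} If $P(b_i)=0$, then $\dv(X-b_i)=2p_i-\infty_1-\infty_2$. Hence $2D_\beta=\dv(Y^jf_0(X))$ for an integer $j$ and a rational function $f_0$, and $Y^jf_0$ is a unit at the singular points of $C$. So $2D_\beta=0$ in $J(C_{\bar A})$. After doubling $M$, Lemma \ref{Lem:Trans} shows that $\bar\sigma$ is the identity.

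By \eqref{Eq:Res} and \eqref{Eq:Whitham}, the forms $\lambda\,d\log f$ and $(N/2)\,d\log(Y^jf_0)$ have the same residues, so they are equal. Consequently the derivation $\xi-(Nj/2)X\partial_X$ annihilates $Y/\iota Y$. It then annihilates
\[
	P^2/Q=Y/\iota Y+2+\iota Y/Y.
\]
Every $b_i$ is a zero or a pole of this function. Hence $N\beta(a_i)=\xi\log b_i=-Nj/2$ for all $i$. Thus $\beta\in\Lambda_0$, a contradiction.

\emph{The case $\varepsilon=0$.} Here $e=0$, and so $d=0$ by Proposition \ref{Prop:Half}. Then $\bar K$ is finite over $\bar k(t)$. We may again assume that $\bar\sigma$ is the identity, and now $\xi=t\partial_t$. Let $k_0$ be the algebraic closure of $\bar k$. Let $\Sigma$ be a smooth projective surface over $k_0$, fibered over the curve with function field $k_0\bar K$, whose generic fiber is $\tilde C$.

Let $\gamma\in\Lambda$. Since $\bar c$ is generic, there is a derivation $\partial$ of $k_0$ with $\partial\log\bar c=\gamma$. Extend it by $\partial t=\partial X=0$. By \eqref{Eq:Whitham}, the rational form
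\[
	\partial\log Y\,\frac{dX}{X}+\lambda\,\partial\log f\,\frac{dt}{t}
\]
on $\Sigma$ is closed. Its residue divisor therefore has constant coefficients and is homologous to zero. By \eqref{Eq:Res}, the horizontal part of this divisor is the closure of $ND_\gamma$. After applying a $\mathbb Q$-linear projection $k_0\to\mathbb Q$, we may assume that the vertical part has rational coefficients. It follows that a nonzero multiple of $D_\gamma$ lies in the image of $\Pic^0(\Sigma)(k_0)$ in $J=J(\tilde C)$.

Let $J_0$ be the image of the abelian variety $\Pic^0(\Sigma)$ in $J$. There are two possibilities.
\begin{itemize}
\item If $J_0\ne J$, put $J_1=J/J_0$, and let $k_1$ be the algebraic closure of the field of moduli of $(\tilde C,\iota)$. Then $\td k_1\le2g-1$, and every $D_\gamma$ is torsion in $J_1$.
\item If $J_0=J$, put $J_1=J$ and $k_1=k_0$. Then $J$ and its polarization are defined over $k_0$. By Torelli's theorem, so is $(\tilde C,\iota)$.
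\end{itemize}
In both cases $\tilde C$, $\iota$ and $J_1\ne0$ are defined over $k_1$, and every $D_\gamma$ is a $k_1$-rational point of $J_1$.

The map $z\mapsto z-\iota z$ from $\tilde C$ to $J_1$ is not constant, and $o_2=\iota o_1$. Hence $o_1$ is $k_1$-rational. The map $z\mapsto z-o_1$ then shows that all marked points are $k_1$-rational. So $X$ and $Y$ are defined over $k_1$ up to constant factors, and the class of $b$ in $\cP/\cP_0$ is $k_1$-rational. In the first case this contradicts $\dim\cP/\cP_0=2m+1>2g-1$. In the second case it contradicts $\beta\notin\Lambda_0$.
\end{proof}

\section{Relations between solutions}\label{Sec:Two}

By Theorem \ref{Thm:One} and Proposition \ref{Prop:Half}, the trace $P$ of any solution is generic in $\mathcal B$ over $\bar F$, for large $N$. So $\varepsilon=n$. By Proposition \ref{Prop:Curve}, the curve $C$ is smooth, and $J=J(C)$ is simple and generated by $D_\beta$. We call two solutions \emph{interalgebraic} if each is algebraic over the field generated by $F$ and the other.

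\begin{prop}\label{Prop:Pair}
If $d<2(n_1+\cdots+n_r)$, then two of the solutions are interalgebraic.
\end{prop}

\begin{proof}
Suppose that the $r$ Jacobians are pairwise non-isogenous. Then $G$ is their product, because it surjects onto each simple factor. Proposition \ref{Prop:Half} and \eqref{Eq:G} give $d\ge2(d-e)\ge2\sum n_j$, contrary to the assumption.

So two of the Jacobians are isogenous, of dimension $n$ say. The moduli of the two curves are then algebraic over each other. By Proposition \ref{Prop:Curve}(3), so are the two traces over $\bar F$. For this pair we have $e=n$, and hence $d\le2n$.
\end{proof}

In the rest of this section, $A$ and $A'$ are interalgebraic solutions and $K=F(A,A')$. Primes refer to $A'$. Let $F_1$ be the algebraic closure of $F$ in $K$.

Here $e=d-e=n$. By \eqref{Eq:G}, the identity component $G^\circ$ is isogenous to both $J$ and $J'$. Lemma \ref{Lem:Trans} then shows the following.
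\begin{itemize}
\item[$(*)$] Over the algebraic closure of $\bar F(P)$, the locus of $(\bar A,\bar A')$ is dense in a coset of $G^\circ\subset J\times J'$.
\end{itemize}

\begin{prop}\label{Prop:Birat}
We have $K=F_1(A)=F_1(A')$. For a generic parameter, the variety of all Lax matrices is geometrically irreducible.
\end{prop}

\begin{proof}
Consider the Lax matrices with parameter $a$ of the form
\[
	\begin{pmatrix}\alpha&x\mu\\\nu&*\end{pmatrix},\qquad\alpha=\kappa_1x^m+\cdots+\theta_1,\qquad\deg\mu,\deg\nu<m.
\]
They form a smooth variety by generic smoothness. Its equation is
\[
	x\mu\nu+\kappa_1\kappa_2\prod(x-a_i)\equiv0\pmod\alpha.
\]
On the open subset $U^\circ$ where $\alpha$ and $\mu$ are coprime, this determines $\nu$. So $U^\circ$ is the complement of the irreducible resultant hypersurface in the space $\mathbb A^{2n+1}$ of pairs $(\alpha,\mu)$. Let $U$ be the component containing $U^\circ$. A generic element of $\Mat$ is conjugate to a point of $U^\circ$, unique up to diagonal conjugation. This proves the second statement. It also shows that $U$ has function field $F_1(A)(z)$ for a new variable $z$.

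We claim that $U$ is geometrically simply connected. The group $\pi_1(U^\circ)$ is normally generated by one meridian of the resultant hypersurface, and it surjects onto $\pi_1(U)$. Choose $\alpha$ with simple roots, one of which is $a_1$, and choose $\nu$ with $\nu(a_1)=0$. Let $\mu(a_1)$ vary, while the values of $\mu$ at the other roots of $\alpha$ stay fixed and nonzero. For suitable values of $\nu$ at those roots, this is a line in $U$ on which the meridian contracts. The claim follows.

Suppose that $K\ne F_1(A)$. By purity, the normalization of $U$ in $K(z)$ is branched along a hypersurface, which is stable under diagonal conjugation. The generic point of one of its components is conjugate to a normalized Lax matrix with $d=2n-1$. By Proposition \ref{Prop:Half}, the reductions of this matrix have $e=n$. So the reduced covering is branched somewhere above the generic point of $\mathcal B$. But by $(*)$ it is given there by isogenies, which are \'etale. This contradiction proves $K=F_1(A)$. The same argument applies to $A'$.
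\end{proof}

Let $F_0$ be the algebraic closure of $\bar F_1$, and put $E=F_0(P)$. By Lemma \ref{Lem:Abel}, the fields $F_0(P)$ and $F_0(P')$ are algebraically closed in $F_0\bar K$. They are algebraic over each other, so both equal $E$. By $(*)$ and Proposition \ref{Prop:Birat}, the group $G^\circ$ is the graph of an isomorphism $J\cong J'$. This isomorphism is defined over $E$.

\begin{prop}\label{Prop:Torelli}
For large $N$ the following hold.
\begin{enumerate}
\item If $n\ge2$, then $b'\in\cP_0\,w(b)$ for some $w\in W_0$.
\item If $n\ge1$ and $A,A'$ solve the same system, then $P'=P$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $n\ge2$. The principal polarization of $J$ is unique, because $\operatorname{End}J=\mathbb Z$. Torelli's theorem for hyperelliptic curves \cite{Se} gives an isomorphism $C\cong C'$ over $E$. It identifies the $E$-algebras of the branch points, $E[X]/(\Delta)$ and $E[X']/(\Delta')$.

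Put $z=P(X)/2$ in the first algebra, so that $z^2=Q(X)$. The equation $P(X)=2z$ is a single linear condition on $P$. Hence this algebra is a field, purely transcendental over the function field $F_0(X,z)$ of the curve $z^2=Q(X)$. That curve has genus $n$, and a rational variety has no nonconstant map to a curve of positive genus. Therefore $F_0(X,z)=F_0(X',z')$.

The hyperelliptic structure of a curve of genus $n\ge2$ is unique. Regarding polynomials as binary forms, we obtain $h\in GL_2(F_0)$ such that $Q'\circ h=Q$ and $(P'\circ h)(X)=2z=P(X)$. Since $X$ has degree $2m$ over $E$, it follows that $P'\circ h=P$.

The forms $P$ and $P'$ are generic over $F_0$, so $h$ identifies the affine spaces $\mathcal B$ and $\mathcal B'$. The differences of elements of $\mathcal B$ have exactly the common zeros $0$ and $\infty$. Hence $h$ is diagonal or antidiagonal. Comparing the roots of $Q,Q'$ and the extreme coefficients of $P,P',Q,Q'$ gives (1).

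If the two systems coincide, then $h$ preserves the generic form $Q$ of degree $2m\ge6$. So $h$ is scalar and $P'=\pm P$. The sign is $+$ because $P'(0)=P(0)\ne0$.

It remains to prove (2) for $n=1$. Write $P=P_0+HX+P_2X^2$. Then $H'=\psi(H)$ for some $\psi\in PGL_2(F_0)$ which preserves the $j$-invariant $j(H)$. The coefficients of $\Delta=\sum\delta_iX^i$ are
\[
	\delta_0,\quad\delta_1=2P_0H+u_1,\quad\delta_2=H^2+u_2,\quad\delta_3=2P_2H+u_3,\quad\delta_4,
\]
where $P_0,P_2,\delta_0,\delta_4,u_1,u_2,u_3$ are algebraically independent and do not involve $H$. The invariant
\[
	I=12\delta_0\delta_4-3\delta_1\delta_3+\delta_2^2
\]
is thus a monic quartic in $H$ with no cubic term and otherwise generic coefficients. The discriminant of $\Delta$ has degree at most $8$ in $H$. So $j$, which is a constant times $I^3$ divided by the discriminant, has a pole of order at least $4$ at infinity.

For finite $H$ the curves $C$ are integral and their total space is smooth. The singular fibers are therefore of type $\mathrm I_1$ or $\mathrm{II}$. Hence the finite poles of $j$ are simple, and the zeros of $j$ are those of $I$. So $\psi$ is affine and permutes the roots of $I$. It fixes their barycenter $0$, and its multiplier $u$ satisfies $u^2=u^3=1$. Thus $\psi$ is the identity.
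\end{proof}

\section{Independence and classification}\label{Sec:End}

\begin{proof}[Proof of Theorem \ref{Thm:Main}(2)]
By Proposition \ref{Prop:Pair}, it suffices to show that interalgebraic solutions $A,A'$ of one system are equal. For large $N$ we have $P'=P$. So $G$ is the diagonal in $J\times J$, and by $(*)$ the class $\mathcal N=[\bar A'-\bar A]$ lies in $J(E)$.

The curve $C$ has $E$-rational points, so $\mathcal N$ is a line bundle over $E$. The total space of the family of spectral curves over $\mathcal B$ is smooth. Indeed, its equation has a nonzero derivative along $\mathcal B$ where $XY\ne0$, and the marked points are smooth points of the fibers. Hence $\mathcal N$ extends to a line bundle on the total space, of degree zero on each fiber.

Let $\mathcal M$ be the irreducible variety of Lax matrices over $F_0$ with parameter $\bar a$. We twist each $A^*\in\mathcal M$ by $\mathcal N$, as in the proof of Lemma \ref{Lem:Abel}. On the open set $\mathcal M^\circ$ where $\mathcal E(\mathcal N)$ is trivial, this defines a morphism $\Phi:\mathcal M^\circ\to\mathcal M/PGL_2$ with
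\[
	[\Phi(A^*)-A^*]=\mathcal N|_{C_{A^*}},\qquad\Phi(\bar A)=\bar A'.
\]

Return to generic $q$. Let $\mathcal W$ be the locus over $F_1$ of $(hAh^{-1},h'A'h'^{-1})$, where $h,h'\in PGL_2$ are generic. Put $\mathcal F=\{A^*\mid(A^*,A^*)\in\mathcal W\}$. These varieties do not depend on $N$. Over $\mathcal M^\circ$, the reduction of $\mathcal W$ is the graph of $\Phi$, up to conjugation. Therefore
\[
	\bar{\mathcal F}\cap\mathcal M^\circ=\{A^*\in\mathcal M\mid\mathcal N|_{C_{A^*}}\text{ is trivial}\}.
\]
This set is a union of isospectral classes, each of which is irreducible. It is not empty, because it contains the matrices with $g_{A^*}=0$ given by Proposition \ref{Prop:Full}(1). So the generic point $A^*$ of some component of $\bar{\mathcal F}$ satisfies $d-e\ge g_{A^*}$ after normalization.

We apply Proposition \ref{Prop:Full}(2) to the generic points of the finitely many components of $\mathcal F$. It shows that this component is all of $\mathcal M$. Hence $\mathcal N$ is trivial and $\bar A'=\bar A$. As $N$ is large, $A'=A$.
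\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}(1)]
The first statement is Theorem \ref{Thm:One}. For the second, replace $L$ by its algebraic closure in $L(A)$, and suppose that $d'=\td L(A)/L>0$. The fraction field of the $r$-th tensor power of $L(A)$ over $L$ is a difference field. It contains $r$ distinct copies of $A$, and all of them are solutions.

The locus of $A$ over $L$ is defined over an extension of $\mathbb C(t)$ of some finite transcendence degree $d_0$. Statement (2) gives $2nr\le d_0+rd'$ for every $r$. Hence $d'=2n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}(3)]
By Proposition \ref{Prop:Pair}, we may consider two interalgebraic solutions $A,A'$. For $w\in W_0$, let $\chi_w\in(\cP/\cP_0)(F)$ be the class of $a'/w(a)$. By Proposition \ref{Prop:Torelli}(1), every reduction of large order satisfies $\bar\chi_w^N=1$ for some $w$.

Fix a $w$ which occurs for infinitely many $N$. Then $\chi_w$ is algebraic over $\Qb(q)$, since otherwise its reductions would be transcendental for large $N$. The group $W_0$ acts faithfully on $\cP/\cP_0$, so no other $\chi_{w'}$ is algebraic over $\Qb(q)$. Hence $\bar\chi_w^N=1$ holds in every reduction of large order.

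Let $u$ be a coordinate of $\chi_w$. The locus of $(q,u)$ is a curve in $\mathbb G_m^2$ with infinitely many torsion points. By the theorem of Ihara, Serre and Tate \cite{L}, it has an equation $u^l=\eta q^j$, where $l\ge1$ and $\eta$ is a root of unity. All $l$ values of $u$ above $q=\zeta$ occur in reductions, so all of them are $N$-th roots of unity. This holds for all large primes $N$, which forces $l=1$ and $\eta=1$.

Thus $a'\in\cP_0\,q^\gamma w(a)$ for some $\gamma\in\Lambda$. The matrix $T_\gamma(w(A))$ is defined, because $A$ is generic by Theorem \ref{Thm:One}. After a scaling whose factors are monomials in $t$, it solves the same system as $A'$. It is interalgebraic with $A'$, and hence equal to $A'$ by (2).
\end{proof}

Corollary \ref{Cor:Class} follows at once. For the converse implication there, apply the given transformation to the generic solution.

\begin{proof}[Proof of Corollary \ref{Cor:Irr}]
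By Theorem \ref{Thm:Main}(1), a step of transcendence degree less than $2n$ does not lower the transcendence degree of $A$. In particular, adjoining constants one at a time does not lower it.

Let $\psi$ solve a linear system over $L$. Suppose that $A$ has transcendence degree $2n$ over $L$ but is algebraic over $L(\psi)$. As above, take independent copies $(\psi_i,A^{(i)})$, $i\ge1$, of $(\psi,A)$ over the algebraic closure of $L$ in $L(\psi,A)$. For some $l$, the vector $\psi_{l+1}$ is a linear combination of $\psi_1,\ldots,\psi_l$ with constant coefficients. Then $A^{(l+1)}$ has transcendence degree $2n$ over $L(\psi_1,\ldots,\psi_l)$, and it becomes algebraic after adjoining constants. This is impossible.
\end{proof}

\appendix

\section{Proof of Proposition \ref{Prop:Curve}}\label{App:Curve}

The tuples $(b,P)$ and $(P,R,S)$ are algebraic over each other. The second has
\[
	(m+1)+(n-g)+(2g+3)=2m+3+g
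\]
coefficients. Hence $\varepsilon\le g$, with equality exactly when $(P,R,S)$ is generic. In that case $C$ is nodal, and the rest of (1) follows from the next lemma.

\begin{lem}\label{Lem:Var}
Suppose that the locus of $(P,\Delta)$ is $\mathbb A^{m+1}\times\mathcal Y$, where $\mathcal Y$ is a $GL_2$-stable variety of binary forms. Then $D_\beta$ generates $J(C')$ for every smooth or nodal partial normalization $C'$ of $C$.
\end{lem}

\begin{proof}
We may write $(P,\Delta)=(P_1\circ h,\Delta_1\circ h)$, where $\Delta_1$ is defined over an algebraically closed field $k_1$ and $(P_1,h)$ is generic over $k_1$. In this model, $C'$ is defined over $k_1$. So are all algebraic subgroups of the semiabelian variety $J(C')$.

The points $o_1$ and $\infty_1$ lie above $h(0)$ and $h(\infty)$. The $p_i$ form the hyperplane section $y+P_1=0$ of the curve $y^2=\Delta_1$, embedded by $(1,X,\ldots,X^m,y)$. Thus $o_1$, $\infty_1$ and the tuple $(p_i)$ are independent over $k_1$. By the uniform position theorem \cite[III.1]{ACGH}, the Galois group of the $p_i$ is $\mathfrak S_{2m}$. In particular, any two of them are independent generic points.

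Suppose that $D_\beta$ lies in a proper subgroup. Then some nonzero invariant differential of $J(C')$ vanishes on that subgroup. It corresponds to a regular differential $\omega$ on $C'$ with $\iota^*\omega=-\omega$. In $\Omega^1_{\Omega/k_1}$ we obtain
\[
	(\beta(\theta_1)-\beta(\theta_2))\,o_1^*\omega-(\beta(\kappa_1)-\beta(\kappa_2))\,\infty_1^*\omega-\sum_i\beta(a_i)\,p_i^*\omega=0.
\]
By independence, the first two coefficients vanish, and so does the sum. Applying a transposition and subtracting gives
\[
	(\beta(a_i)-\beta(a_j))(p_i^*\omega-p_j^*\omega)=0.
\]
So all $\beta(a_i)$ are equal, and $\beta\in\Lambda_0$. This is a contradiction.
\end{proof}

We prove (2). Suppose first that $D_\beta$ is not torsion in $J(\tilde C)$. Then $J(\tilde C)$ is not simple, so $H^0(\tilde C,\Omega^1)$ splits orthogonally as $U_1\oplus U_2$ with both summands nonzero. A deformation that preserves this splitting annihilates the product $U_1U_2$.

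The cotangent space of the hyperelliptic locus is the space of polynomials of degree at most $2g-2$. In it, $U_1U_2$ has dimension at least $\dim U_1+\dim U_2-1=g-1$. Hence the moduli of $\tilde C$ have transcendence degree at most $g$, and $S$ lies in an irreducible $GL_2$-stable variety $\mathcal Y_0$ of dimension at most $g+4$. The locus of $(P,R,S)$ is contained in
\[
	\mathbb A^{m+1}\times\mathbb A^{n-g}\times\mathcal Y_0,
\]
which has dimension at most $2m+4$. If $\varepsilon\ge1$, the locus is this whole variety, and Lemma \ref{Lem:Var} gives a contradiction. So $\varepsilon=0$.

Now suppose that $lD_\beta=\dv f$ on $\tilde C$ for some $l\ge1$. Put
\[
	u=\log(Y/\iota Y),\qquad v=\log(f/\iota f),\qquad I=\{i\mid P(b_i)=0\},
\]
and let a prime denote $d/dX$. We have $u'\ne0$, and $\phi=v'/u'$ is a rational function of $X$. Comparing residues gives $\phi(b_i)=-l\beta(a_i)$ for $i\notin I$. If $\phi$ is constant, then $dv$ has no poles at $o_j$ and $\infty_j$, and $C$ is exceptional.

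Assume that $\phi$ has degree $\delta\ge1$. The independent elements $b_i$ $(i\notin I)$ are algebraic over the $2\delta+1$ coefficients of $\phi$. Hence $2\delta+1\ge2m-|I|$, and so
\begin{equation}\label{Eq:Deg}
	\max(0,g-\delta)\le|I|.
\end{equation}

Let $Z$ be the set consisting of the roots of $S$ and the $b_i$. It has $2g+2+2m-|I|$ elements. Let $\partial$ be a derivation of $\Omega$, extended by $\partial X=0$. The rational function $\partial v$ is regular outside the points above $Z$. Above $z\in Z$, the function $\partial v+(\partial z)v'$ is regular, because $\partial+(\partial z)\partial_X$ annihilates $X-z$. The same holds for $u$. We multiply by holomorphic differentials and apply the residue theorem. This gives
\[
	\sum_{z\in Z}(\partial z)\operatorname*{Res}_{X=z}\frac{v'f_1+u'f_2}{y}\,dX=0
\]
for all polynomials $f_1,f_2$ of degree less than $g$.

The fraction is a rational function of $X$. It has at most simple poles, all in $Z\cup\{0\}$, and it is $O(X^{-3})$ at infinity. So the relation is trivial only when $\phi f_1+f_2=0$. Such pairs form a space of dimension $\max(0,g-\delta)$. With \eqref{Eq:Deg}, we obtain
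\[
	\td\Qb(Z)\le(2g+2+2m-|I|)-2g+\max(0,g-\delta)\le2m+2.
\]
The set $Z$ determines $\tilde C$ and $\dv Y$ up to finitely many choices, and these determine $Y$ up to a factor. Hence $\td\Qb(b,P)\le2m+3$, that is, $\varepsilon=0$.

Finally we prove (3). Here $(P,Q)$ is a generic pair of binary forms, and $\Delta$ is generic. So $\operatorname{End}J(C)=\mathbb Z$, by \cite{Z} for $n\ge2$ and because $j$ is transcendental for $n=1$.

Let $\partial$ annihilate $b$ and the moduli of $C$. Then $\partial P$ vanishes at $0$ and $\infty$, and it belongs to
\[
	V=\{\dot P\mid P\dot P\in\mathfrak{gl}_2\cdot\Delta\}.
\]
For $\eta\in\mathfrak{gl}_2$ we have $\eta\Delta\equiv-4\eta Q\pmod P$. The map $\eta\mapsto\eta Q\bmod P$ has rank at least two, because $Q$ and $Q'$ are independent modulo $P$. Hence $\dim V\le2$. The space $V$ depends $GL_2$-equivariantly on the generic pair $(P,Q)$, so $0$ and $\infty$ are general points with respect to $V$. It follows that $\partial P=0$. \qed

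\section{Proof of Proposition \ref{Prop:Half}}\label{App:Half}

We work at $q=\zeta$ with a generic parameter.

\begin{lem}\label{Lem:Height}
Let $\Gamma$ be a smooth projective curve. Let $z\mapsto A_z$ be a map of degree $\delta$ from $\Gamma$ to the projective closure of $\Mat$. Suppose that the general $A_z$ lies in $\mathcal I(A)$ and is not conjugate to $A$. Let $\mu$ be the length of the scheme-theoretic fiber over $A$. Then $N\mu\le m\delta$.
\end{lem}

\begin{proof}
The compactified Jacobian of the integral curve $C_A$ is projective and carries a universal sheaf \cite{AK}. So the family $[A_z-A]$ extends to a flat family $\mathcal N$ of torsion-free sheaves over $\Gamma$. We obtain a vector bundle $\mathcal E=\mathcal E(\mathcal N)$ on $\mathbb P^1\times\Gamma$, trivial on the general fiber, and a map $A:\mathcal E\to s^*\mathcal E(m)$. Let $\pr$ denote the projection to $\Gamma$, and put
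\[
	\ell_j=\operatorname{length}R^1\pr_*\mathcal E(j)\qquad(j\ge-1).
\]
We shall prove $N\mu\le\ell_{-1}\le m\delta$.

\emph{Upper bound.} No fiber $\mathcal E_z$ has a line subbundle preserved by $A$, since $C$ is integral. Hence $\mathcal E_z\cong\mathcal O(j)\oplus\mathcal O(-j)$ with $0\le2j\le m$, and so $\ell_{m-1}=0$. The exact sequence
\[
	0\to\mathcal E(j-1)\to\mathcal E(j)^{\oplus2}\to\mathcal E(j+1)\to0
\]
gives $2\ell_j\le\ell_{j-1}+\ell_{j+1}$. Therefore $\ell_{-1}\le m(\ell_{-1}-\ell_0)$.

Write $\det\mathcal E=\pr^*\mathcal H$ and $\mathcal F=\pr_*\mathcal E$. Restriction to $x=1$ gives an exact sequence
\[
	0\to\mathcal F\to\mathcal E|_{x=1}\to R^1\pr_*\mathcal E(-1)\to R^1\pr_*\mathcal E\to0.
\]
Thus $\ell_{-1}-\ell_0=\deg\mathcal H-\deg\mathcal F$.

Let $e_1,e_2$ be the basis of the generic fiber of $\mathcal F$ in which the map $A$ is the matrix $A_z$. Let $\mathcal F_i\subset\mathcal F$ be the line subbundle spanned by $e_i$. The map $\pr^*\mathcal F_i\to\mathcal E$ is nonzero on every fiber of $\pr$. As there are no invariant line subbundles, the section $Ae_i\wedge s^*e_i$ of $\mathcal O(m)\boxtimes(\mathcal H\otimes\mathcal F_i^{-2})$ is also nonzero on every fiber. It therefore defines a morphism from $\Gamma$ to $\mathbb P^m$, of degree $\deg\mathcal H-2\deg\mathcal F_i$. This morphism is given by the coefficients of an off-diagonal entry of $A_z$, so its degree is at most $\delta$. Since $\deg\mathcal F\ge\deg\mathcal F_1+\deg\mathcal F_2$, we get $\ell_{-1}-\ell_0\le\delta$.

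\emph{Lower bound.} For a vector bundle $\mathcal G$ on $C_A$, put
\[
	\lambda(\mathcal G)=-\deg\det R\pr_*(\mathcal N\otimes\mathcal G).
\]
This number is additive in exact sequences and constant in connected families. Hence it depends only on the rank and degree of $\mathcal G$. The bundle $\pi_*(\mathcal L_A(-1))$ has rank $N$ and Euler characteristic zero, and its value of $\lambda$ is $\ell_{-1}$. Consequently $\ell_{-1}=N\lambda(\mathcal G)$ for every line bundle $\mathcal G$ of degree $g_A-1$.

For a general $z$, the line bundle $\mathcal N_z$ is nontrivial. So $g_A\ge1$ and $h^1(\mathcal N_z)=g_A-1$. Let $\mathcal G$ be the line bundle of $g_A-1$ general points. Then $\mathcal N_z\otimes\mathcal G$ has no cohomology, and hence $\lambda(\mathcal G)$ is the length of $R^1\pr_*(\mathcal N\otimes\mathcal G)$. The family $\mathcal N$ is trivial over the scheme-theoretic fiber above $A$, and $h^1(\mathcal G)=h^0(\mathcal G)\ge1$. By base change, $\lambda(\mathcal G)\ge\mu$.
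\end{proof}

Let $V$ be the locus of $(\bar A^{(1)},\ldots,\bar A^{(r)})$ over the algebraic closure of $\bar F$. It has dimension $d$, and its degree is bounded by a constant $\delta_0$ independent of $N$. Its general points are tuples of normalized matrices.

The traces $P^{(j)}$ are polynomials of degree $N$ on $V$. Let $Z$ be a component of a general fiber of the map that they define. Then $\dim Z=d-e$, and B\'ezout's theorem gives $\deg Z\le\delta_0N^e$.

Choose a general point of $Z$, near which the polynomials $R_A$ are constant. On any curve in $Z$ through this point, at least one of the $r$ matrices is not constant. Let $m$ be the largest of the $n_j+1$. By Lemma \ref{Lem:Height}, the degree of the curve is at least $N/m$ times its multiplicity at the point. So the Seshadri constant of $\mathcal O(1)$ at this point is at least $N/m$. Its $(d-e)$-th power is at most $\deg Z$ \cite[Proposition 5.1.9]{Laz}. Hence
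\[
	(N/m)^{d-e}\le\delta_0N^e,
\]
which forces $d-e\le e$ for large $N$. \qed

\section{Proof of Proposition \ref{Prop:Full}}\label{App:Full}

Fix $g$ with $0\le g\le n$. Let $A$ be a Lax matrix at $q=\zeta$ with nonresonant parameter. Suppose that $R_A$ has a monic factor $R$ of degree $n-g$, and put $S=\Delta/R^2$. The triple $(P,R,S)$ has $2m+3+g$ coefficients, and $\dim\mathcal I(A)\le g+3$ by Lemma \ref{Lem:Abel}. Hence
\[
	\td\Qb(A)\le2m+6+2g.
\]
We say that $A$ has \emph{type $g$} if equality holds. In that case $(P,R,S)$ is generic, $R_A=R$, and $A$ is generic in $\mathcal I(A)$.

\begin{lem}\label{Lem:Type}
For large $N$, the matrices of type $g$ have generic parameters, and they are the generic points of a single irreducible variety $Z_g\subset\Mat$. This variety contains all diagonal matrices.
\end{lem}

\begin{proof}
Let $(P,R,S)$ be generic, and let a derivation annihilate $b$. Then
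\[
	2P\dot P=R(2\dot RS+R\dot S).
\]
So $\dot P$ is divisible by $XR$ and has degree at most $n$. Thus $\dot P$ lies in a space of dimension $g$, and it determines $\dot R$ and $\dot S$. Hence $\td\Qb(b)\ge2m+3$, and $a$ is generic.

The generic triple is unique up to an automorphism of $\Omega$. It determines $b$ up to relabeling, which does not affect $A$. The extension $\Qb(a)/\Qb(b)$ is Galois of degree $N^{2m+3}$. The algebraic closure of $\Qb(b)$ in $\Qb(b,P,R,S)$ has a degree independent of $N$. So for large primes $N$, all choices of $a$ are conjugate over $\Qb(b,P,R,S)$. Finally, $\mathcal I(A)$ is irreducible. This proves that there is at most one variety $Z_g$.

Let $A^\circ$ be a generic diagonal matrix. Its parameter is nonresonant, and its curvature is scalar above $m$ distinct nonzero values of $X$. Choose $x_1^\circ,\ldots,x_{n-g}^\circ$ above $n-g$ of these values. The conditions that each $\mathcal A(x_j)$ be scalar are $3(n-g)$ equations on $(A,x_1,\ldots,x_{n-g})$. So a component of their zero set through $(A^\circ,x_j^\circ)$ has dimension at least
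\[
	4m+4-2(n-g)=2m+6+2g.
\]
At its generic point, the $x_j^N$ are distinct roots of $R_A$, and the $x_j$ are algebraic over $\Qb(A)$. Hence this $A$ has type $g$. So $Z_g$ exists and contains $A^\circ$.
\end{proof}

The case $g=0$ proves (1), since any two generic parameters are conjugate under an automorphism of $\Omega$.

We prove (2). Let $g$ now be the geometric genus of the spectral curve of $\bar A$. The assumption gives
\[
	g\le g_{\bar A}\le d-e\le e\le\varepsilon\le g.
\]
So $d=2g$, and the conjugate of $\bar A$ by a generic $h\in PGL_2$ has type $g$. Let $\mathcal V\subset\mathbb A^1\times\Mat$ be the locus of $(q,hAh^{-1})$. Then $Z_g$ is a component of the fiber $\mathcal V_\zeta$. We assume $g<n$ and derive a contradiction.

The set of values of $q$ for which $\mathcal V_q$ contains all diagonal matrices is closed. It contains $\zeta$, so for large $N$ it is the whole line. Let $\mathcal V'\to\mathcal V$ be the normalization. For large $N$ its fiber above $\zeta$ is normal, and a component $Z'$ of this fiber maps finitely onto $Z_g$. The coefficients of $R$ are rational functions on $Z_g$. They are integral where $\kappa_1^N\ne\kappa_2^N$, because $R^2$ divides $\Delta$. Hence they are regular on the corresponding part of $Z'$.

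Let $\mathcal T=\mathbb G_m^{2m+2}$ parametrize the matrices $\diag(\alpha_1,\alpha_2)$ by the leading coefficients and the roots of $\alpha_1$ and $\alpha_2$. The curvature of the matrix at $\tau\in\mathcal T$ is the matrix at $\tau^N$, written in the variable $X$. The reduced pull-back of $\mathcal V'$ to $\mathbb A^1\times\mathcal T$ is a finite covering. It is \'etale outside a hypersurface $\Xi$ which does not depend on $N$.

Choose $\tau_0\in\mathcal T(\mathbb C)$ with $\alpha_1-\alpha_2=(X-1)^m$ and $\alpha_2$ general. For large $N$, the fiber $\Xi_\zeta$ is a hypersurface of degree less than $N$. It cannot contain all $N$-th roots of $\tau_0$, so we may take such a root $\tau\notin\Xi_\zeta$. Near $\tau$, the map $\mathcal T\to Z_g$ lifts holomorphically to $Z'$.

We pull back $R$ by this lift. Since $\Delta=(\alpha_1-\alpha_2)^2$ and the $N$-th power map is a local isomorphism, the polynomial $\alpha_1-\alpha_2$ has a monic factor of degree $n-g$ with holomorphic coefficients near $\tau_0$. But near $\tau_0$ there is a family with
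\[
	\alpha_1-\alpha_2=(X-1)^m+u,
\]
and this polynomial is irreducible over $\mathbb C\{u\}$. Since $0<n-g<m$, we have a contradiction. Hence $g=n$ and $d=2n$. \qed

\end{document}
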